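\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\varGamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\DeclareMathOperator{\re}{Re}
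\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\title[The Siegel operator in small weight]{On the image of the Siegel operator and Eisenstein series of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every degree $n$, integral weight and congruence subgroup, we determine which cusp forms on the boundary components of degree $r$ extend to holomorphic Siegel modular forms. Obstructions occur only in weights $k\le (n+r+3)/2$. We first describe them exactly, by means of the matrix of the functional equation of the Klingen Eisenstein series. We then show that, apart from two extreme cases, the Eisenstein series of these scalar weights with real character are theta series whenever a standard $L$-function does not vanish at $n-k+1$. This condition cannot be dropped. As an application we find the dimension of the space of holomorphic Siegel Eisenstein series of odd prime level for all weights and all $n\ge3$.
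\end{abstract}

\maketitle

\section{Introduction}

Hecke proved that every elliptic modular form of integral weight is the sum of a cusp form and an Eisenstein series. Its values at the cusps are arbitrary in weight $k\ge 3$, satisfy one relation in weight $2$, and fill half of the possible space in weight $1$. In higher degree the corresponding problem is to find the image of the Siegel operator $\Phi$.

Let us recall the setting. Let $\G\subset \Sp(n,\Z)$ be a congruence subgroup. We consider holomorphic modular forms whose weight is the representation of $\GL_n(\C)$ with highest weight $\la=(\la_1\ge\dots\ge\la_n)$, and we put $k=\la_n\ge1$. Let $0\le r<n$. All such forms vanish on the boundary components of degree $r$ unless $\la_{r+1}=\dots=\la_n$, so we assume this. Let $P\subset\Sp(n)$ be the stabilizer of the standard component of degree $r$, and let $Z_*$ be the upper left $(r\times r)$-block of $Z$.

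We denote by $\cB^{n,r}(\G)$ the space of families $f=(f_\delta)_{\delta\in\Sp(n,\Z)}$ of cusp forms $f_\delta(Z_*)$ of weight $(\la_1,\dots,\la_r)$ such that $f_{p\delta\gamma}|p=f_\delta$ for $p\in P(\Z)$ and $\gamma\in\G$. Such a family amounts to one cusp form on each boundary component of degree $r$. A modular form $F$ that vanishes on all components of degree $<r$ has the \emph{boundary value} $(\Phi^{n-r}(F|\delta^{-1}))_\delta$. The problem is to determine the subspace
\[ \cA^{n,r}(\G)\subset\cB^{n,r}(\G) \]
of these boundary values. The space of modular forms is canonically the direct sum of the cusp forms and of subspaces $\cE^{n,r}(\G)\simeq\cA^{n,r}(\G)$, $0\le r<n$ (see \S\ref{ss_adelic}).

Put
\[ s_0=k-\frac{n+r+1}{2}. \]
With $Y=\operatorname{Im}Z$, the Klingen Eisenstein series of $f\in\cB^{n,r}(\G)$ is
\[ E(s,f)=\sum_{\delta\in P(\Z)\backslash\Sp(n,\Z)}\Bigl(\Bigl(\frac{\det Y}{\det Y_*}\Bigr)^{(s-s_0)/2}f_\delta\Bigr)\Big|\,\delta . \]
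It converges for $\re s>(n+r+1)/2$. This gives the following classical result.

\begin{theorem}[cf.\ \cite{Sa}, \cite{Kl}]
If $k>n+r+1$, then $E(s_0,f)$ is a holomorphic modular form with boundary value $f$. In particular $\cA^{n,r}(\G)=\cB^{n,r}(\G)$.
\end{theorem}

For $\G=\Sp(n,\Z)$ the smaller weights were treated by Weissauer \cite{We2}, who used analytic continuation in $s$ and related the problem to theta series and standard $L$-functions. For other levels, surjectivity of $\Phi$ has been proved in weights $k\ge n+2$ in various settings (\cite{BI}, \cite{GM}, \cite{Ho}). The series with $r=0$ were studied by Shimura \cite{Sh} and by Kudla and Rallis \cite{KR2}. General results on non-cuspidal square integrable forms, in terms of Arthur parameters, are due to M\oe glin \cite{Mo}.

By Langlands, $E(s,f)$ continues meromorphically and satisfies
\[ E(s,f)=E(-s,C^n(s)f) \]
with a meromorphic endomorphism $C^n(s)$ of the finite-dimensional space $\cB^{n,r}(\G)$. Gunji \cite{Gu} computed this matrix for $r=0$ and $\G^n_0(p)$. Our purpose is to show that it governs the image of $\Phi$ in the small weights, for all $r$ and all levels, and to identify that image with a space of theta series.

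We need one more definition. For $r<d\le n$ and $\gamma\in\Sp(n,\Z)$, the family $(f_{\delta\gamma})_{\delta\in\Sp(d,\Z)}$ is called a \emph{restriction of $f$ to degree $d$}. We identify $f$ with the collection of these restrictions. Put $n'=n-2|s_0|$. If $n'>r$, let $\iota f$ be the collection obtained by applying the involution $C^{n'}(0)$ to every restriction of $f$ to degree $n'$. If $n'\le r$, put $\iota f=0$.

\begin{theorem}\label{thm_image}
For all $n$, $r$, $\la$ and $\G$ the following hold.
\begin{enumerate}[$(1)$]
\item If $s_0>1$, then $\cA^{n,r}(\G)=\cB^{n,r}(\G)$.
\item If $s_0=1$, then $f\in\cA^{n,r}(\G)$ if and only if $C^n(s)f$ is holomorphic at $s_0$ and its value $g$ satisfies $g+\iota g=0$. If $s_0=1/2$, then $f\in\cA^{n,r}(\G)$ if and only if the same condition holds and the restrictions of $f$ to degree $n-1$ are boundary values.
\item If $s_0=0$, then $\cA^{n,r}(\G)=\{f\mid C^n(0)f=f\}$.
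\item If $s_0<0$, then $C^n(s)$ has at most a simple pole at $-s_0$, and
\[ \cA^{n,r}(\G)=(1+\iota)\bigl(\Res_{s=-s_0}C^n(s)\bigr)\,\cB^{n,r}(\G). \]
\end{enumerate}
In all cases, every element of $\cE^{n,r}(\G)$ is a limit $\lim_{s\to s_0}E(s,f_s)$, where $f_s\in\cB^{n,r}(\G)$ depends holomorphically on $s$.
\end{theorem}

Thus Hecke's decomposition holds in every degree, integral weight and level. For $n=1$, parts (1)--(3) are his three cases.

Now let the weight be scalar. The union of the spaces $\cB^{n,r}(\G)$ is a sum of representations induced from $\chi\otimes\pi$. Here $\chi$ is a Dirichlet character with $\chi(-1)=(-1)^k$, and $\pi$ is an irreducible space of cusp forms of degree $r$ and weight $k$. If $\chi^2\ne1$, we shall see that the whole summand extends when $s_0>0$, and that none of it does when $s_0<0$. For real $\chi$, let $\Sigma$ be a finite set of primes outside which $\pi$ and $\chi$ are unramified. Let $\cE^n_\Sigma(\pi,\chi)$ be the space of forms in $\cE^{n,r}$, of level supported on $\Sigma$, whose boundary value lies in this summand. We write $L^\Sigma(s,\pi\otimes\chi)$ for the standard $L$-function of degree $2r+1$ without its factors at $\Sigma$ and $\infty$.

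\begin{theorem}\label{thm_theta}
Let $\chi^2=1$ and $k\le (n+r+3)/2$, and exclude the two cases $(k,r)=(n+1,n-1)$ and $(n,n-2)$. If
\[ L^\Sigma(n-k+1,\pi\otimes\chi)\neq0, \]
then every form in $\cE^n_\Sigma(\pi,\chi)$ is a linear combination of theta series of positive definite quadratic forms in $2k$ variables.
\end{theorem}

So in this summand a family of cusp forms extends if and only if it is the boundary value of a combination of theta series. The Euler product converges at $n-k+1$, and the hypothesis is automatic, if $n-k>r$, or if $k<n$ and $\pi$ is tempered outside $\Sigma$. In general it is needed. For instance, the Ikeda lift of degree $18$ and weight $18$ extends to degree $26$, but at no level to degree $27$ (\S\ref{ss_ikeda}).

For the spaces considered by Gunji we obtain a closed formula.

\begin{corollary}\label{cor_level_p}
Let $n\ge3$, let $p$ be an odd prime, and let $\psi$ be the trivial or the quadratic character modulo $p$, with $\psi(-1)=(-1)^k$. The values of the forms in $M_k(\G_0^n(p),\psi)$ at the $n+1$ zero-dimensional cusps span a space of dimension
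\[ \begin{cases} n+1 & \text{if $k>(n+3)/2$,}\\
k+1 & \text{if $k\le(n+3)/2$, $\psi$ is trivial and $k\equiv0 \bmod 4$,}\\
k-1 & \text{if $k\le(n+3)/2$, $\psi$ is trivial and $k\equiv2 \bmod 4$,}\\
k & \text{if $k\le(n+3)/2$ and $\psi$ is quadratic.}\end{cases} \]
\end{corollary}

The level one case of our theorems should be regarded as essentially Weissauer's. We also take two ideas from \cite{We2}: to test square integrable residues against positive differential operators, and to recognize theta series by lifting to singular weight. At general level the difficulty is that $\pi$ may be ramified and non-tempered, so that the poles of the local intertwining operators are not known in advance. We control the constant terms by an induction on the degree that needs no information about $\pi$ at the finite places. Arthur's classification is not used.

The paper is organized as follows. In section \ref{s_operator} we pass to the adelic setting and compute the action of a lowering operator. Section \ref{s_constant} analyses the constant terms. Theorem \ref{thm_image} is proved in section \ref{s_image}, and Theorem \ref{thm_theta} in section \ref{s_theta}. Section \ref{s_examples} treats level $p$ and Ikeda lifts.

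\begin{notation}
We write $G=G_n=\Sp(n)$, of matrix size $2n$, and $K=K_\infty G(\widehat\Z)$ with $K_\infty\simeq U(n)$. The complexified Lie algebra is $\mathfrak k\oplus\fp^+\oplus\fp^-$, where $\fp^\pm$ has weights $\pm(e_i+e_j)$. A vector has \emph{type} $\nu$ if it is a highest weight vector of weight $\nu$ for $K_\infty$, and $V_\nu$ is the corresponding representation. We put
\[ m=n-r,\qquad a=n-k,\qquad b=k-r-1, \]
so that $m=a+b+1$ and $2s_0=b-a$. When the degree varies, we keep $r$, $k$ and $\la_1,\dots,\la_r$ fixed, and we indicate the degree by a superscript. We write $s_0(d)=k-(d+r+1)/2$.

Let $P_j$ be the standard parabolic subgroup with Levi factor $\GL_j\times G_{n-j}$, so that $P=P_m$. Let $Q\subset P$ be the one with Levi factor $\GL_1^m\times G_r$, the first factor being that of $P_1$. The constant term of $F$ along $Q$ is $F_Q$. We put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\xi(s)=\Gamma_\R(s)\zeta(s)$.

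A \emph{theta series} is a function $\sum_{x\in V^n}\phi(x)\exp(\pi\sqrt{-1}\Tr((x,x)Z))$, where $V$ is a positive definite quadratic space over $\Q$ and $\phi$ is a Schwartz function on $V(\A_f)^n$.
\end{notation}

\section{The action of the lowering operator on Klingen Eisenstein series}\label{s_operator}

\subsection{Boundary values in adelic notation}\label{ss_adelic}

Let $\cM^n$ be the space of automorphic forms on $G(\A)$ of type $\la$ that are killed by $\fp^-$, and let $\cS^n$ be its cuspidal subspace. These are the classical spaces, taken over all levels. The operator $\Phi$ takes the constant term along $P_1$ and restricts it to $G_{n-1}(\A)$.

We call $(\nu_1,\dots,\nu_m)$ an \emph{exponent} of $F$ if $F_Q$ has a term that transforms under $t\in\R_{>0}^m$ by $\prod t_i^{\nu_i+n+1-i}$ times a polynomial in the $\log t_i$. We say that $F$ is \emph{concentrated on $Q$} if its cuspidal components along all other standard parabolic subgroups vanish. We use the following facts from \cite[I.3.7, I.4.11, III.2.6]{MW}.
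\begin{itemize}
\item The space of automorphic forms is the direct sum of its parts with given cuspidal support.
\item A form concentrated on $Q$ is determined by $F_Q$.
\item Such a form is square integrable if and only if $\re(\nu_1+\dots+\nu_i)<0$ for all its exponents and all $i$. Its derivatives are then square integrable too.
\end{itemize}

Let $F\in\cM^n$. Its Fourier coefficients at the matrices $\operatorname{diag}(T,0_m)$ are fixed by the group $\left(\begin{smallmatrix}1_r&*\\0&\SL_m\end{smallmatrix}\right)$. Hence $F_Q=F_P$, this function vanishes unless $\la_{r+1}=\la_n$, and it has the single exponent
\[ \mu=(-a,-a+1,\dots,b), \]
without logarithms (cf.\ \cite{We1}). Let $\cE^n=\cE^{n,r}$ be the space of forms in $\cM^n$ concentrated on $Q$. Then $\cM^n=\cS^n\oplus\bigoplus_r\cE^{n,r}$. The forms in $\cE^{n,r}$ vanish on the boundary components of degree $<r$, and $F\mapsto F_Q$ maps $\cE^{n,r}$ isomorphically onto the space $\cA^n=\cA^{n,r}$ of boundary values.

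\subsection{Eisenstein series on $G(\A)$}

The cusp forms $\cS^r$ generate a module $\pi_\infty\otimes\cS^r$, where $\pi_\infty$ is the unitary lowest weight module with lowest $U(r)$-type $(\la_1,\dots,\la_r)$. Using normalized induction, put
\[ I(s)=I^n(s)=\bigoplus_{\chi(-1)=(-1)^k}\Ind_{P(\A)}^{G(\A)}\bigl(\chi(\det)|\det|^s\otimes\pi_\infty\otimes\cS^r\bigr). \]
All summands have the same archimedean factor $I_\infty(s)$. The space $\cB^n$ of all boundary data is the space of vectors of type $\la$ in $I(s_0)$. They correspond to the holomorphic functions $f_\delta(Z_*)$, so they are killed by $\fp^-$.

Let $h(g)$ be $|\det|$ of the $\GL_m$-part of $g$ in $G(\A)=P(\A)K$. Multiplication by powers of $h$ identifies the spaces $I(s)$ with each other, and we use this identification throughout. For $\vp\in I(s)$ we have the Eisenstein series $E(s,\vp)$ and the intertwining operator $M(s)\colon I(s)\to I(-s)$. By Langlands \cite[IV.1, VI.2.1]{MW} they are meromorphic, they are holomorphic at $s=0$, and
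\[ E(s,\vp)=E(-s,M(s)\vp),\qquad M(-s)M(s)=1. \]
The Laurent coefficients of $E(s,\vp)$ are concentrated on $Q$. The operator $C(s)$ is $M(s)$ on the vectors of type $\la$.

Restriction of functions to $G_d(\A)$ gives a map
\[ \res_d\colon I^n(s)\to I^d\bigl(s+(n-d)/2\bigr). \]
The restrictions of $f$ in the introduction are the images of its $G(\widehat\Z)$-translates.

\begin{lemma}\label{lem_types}
\begin{enumerate}[$(1)$]
\item For $j\ge0$, $V_{\la-2je_n}$ occurs exactly once in $I_\infty(s)$.
\item The only constituent of $\fp^-\otimes V_\la$ that occurs in $I_\infty(s)$ is $V_{\la-2e_n}$.
\item Let $m\ge2$ and $\la'=(\la_1,\dots,\la_{n-1})$. Then $\res_{n-1}$ maps $V_\la$ into $V_{\la'}$, and $V_{\la-2e_n}$ into $V_{\la'}\oplus V_{\la'-2e_{n-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplicity of $V_\nu$ is the dimension of $\operatorname{Hom}_{U(r)\times O(m)}(V_\nu,\pi_\infty\otimes\det^k)$. The centre of $U(r)$ has weights $\le\nu_1+\dots+\nu_r$ on $V_\nu$, with equality on $V_{(\nu_1,\dots,\nu_r)}\otimes V_{(\nu_{r+1},\dots,\nu_n)}$. It has weights $\ge\la_1+\dots+\la_r$ on $\pi_\infty$, with equality on the lowest type. Suppose that $\nu_i\le\la_i$ for $i\le r$. By the branching rule from $U(m)$ to $O(m)$, the multiplicity is $1$ if $\nu_i=\la_i$ for $i\le r$ and $\nu_i\equiv k\bmod 2$ for $i>r$, and it is $0$ otherwise. This gives (1). It gives (2) because the constituents have the form $V_{\la-e_i-e_j}$, and (3) by the interlacing rule for $U(n-1)\subset U(n)$.
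\end{proof}

\subsection{The lowering operator}

Let $X\in\fp^-$ be a highest weight vector; its weight is $-2e_n$. Lemma \ref{lem_types}(2) shows that, for $f\in\cB^n$,
\begin{equation}\label{eq_holo}
\text{a Laurent coefficient $R$ of $E(s,f)$ lies in $\cE^n$ as soon as $XR=0$.}
\end{equation}

On $G(\R)$ the function $h^{-2}$ is a non-constant matrix coefficient of $\bigwedge^m\otimes\bigwedge^m$ of the standard representation, taken at a $K_\infty$-fixed vector. The weight $-4e_n$ does not occur there, so $X^2h^{-2}=0$. Hence $\eta=h^2\cdot Xh^{-2}$ is a non-zero left $P(\A)$-invariant function of type $-2e_n$, and $X\eta=-\eta^2$. For $0\ne f\in\cB^n$ put
\[ f_j=h^{s-s_0}\eta^jf\in I(s). \]
This vector has type $\la-2je_n$, and it is non-zero by real analyticity. Let $\pr_j$ be the projection to the $V_{\la-2je_n}$-isotypic part, and put $D_j=-\pr_j\overline XX$.

\begin{lemma}\label{lem_lower}
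There are constants $c_j>0$ such that
\[ Xf_j=-\Bigl(j+\frac{s-s_0}2\Bigr)f_{j+1},\qquad \pr_j\overline Xf_{j+1}=c_j\Bigl(j-\frac{s+s_0}2\Bigr)f_j . \]
In particular $4D_jf_j=c_j\bigl((2j-s_0)^2-s^2\bigr)f_j$.
\end{lemma}

\begin{proof}
The first formula follows from $Xf=0$ and $X\eta=-\eta^2$. By Lemma \ref{lem_types}(1), $\pr_j\overline Xf_{j+1}$ is a multiple of $f_j$. The Petersson product, integrated over $K$, is an invariant Hermitian pairing between $I(s)$ and $I(-\bar s)$. So $\langle\overline Xf_{j+1},f_j\rangle=-\langle f_{j+1},Xf_j\rangle$, where $Xf_j$ is computed in $I(-\bar s)$. This gives the second formula with $c_j=\|f_{j+1}\|^2/\|f_j\|^2$.
\end{proof}

For square integrable automorphic forms $R,R'$ of type $\la-2je_n$ we have $\langle D_jR',R\rangle=\langle XR',XR\rangle$. Therefore, if the leading Laurent coefficient $R$ of $E(s,f_j)$ at a real point $\sigma$ is square integrable, then
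\begin{equation}\label{eq_positive}
4\|XR\|^2=c_j\bigl((2j-s_0)^2-\sigma^2\bigr)\|R\|^2 .
\end{equation}

\begin{lemma}\label{lem_nonreal}
If $f$ lies in a summand with $\chi^2\ne1$, then the leading coefficient of $E(s,f_j)$ at $\sigma>0$ is not square integrable.
\end{lemma}

\begin{proof}
After applying Hecke operators, we may assume that $f$ comes from cusp forms with fixed Satake parameters at almost all $p$. The parameters of the coefficient are those of the cusp forms, together with $(\chi(p)p^{-e})^{\pm1}$ for $e=\sigma-\frac{m-1}2,\dots,\sigma+\frac{m-1}2$. The parameters of a square integrable eigenform are stable under complex conjugation. So the added parameters would be stable too. Exactly one of them has maximal absolute value, so $\chi(p)$ would be real for almost all $p$.
\end{proof}

\section{Constant terms of the Klingen Eisenstein series}\label{s_constant}

Fix $\sigma\in\frac12\Z$ with $\sigma\ge0$, and write
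\[ s=\sigma+\ve,\qquad x=\frac{m-1}2-\sigma,\qquad y=\frac{m-1}2+\sigma. \]
A section $\vp\in I(s)$ has exponent $(-x+\ve,\dots,y+\ve)$. By the Bruhat decomposition and cuspidality (cf.\ \cite[II.1.7]{MW}),
\[ E(s,\vp)_Q=\sum_{w}M_w(s)\vp , \]
where $M_w(s)$ is the standard intertwining operator, and $w$ runs over the $2^m$ signed permutations that keep the positive roots of $\GL_m$ positive.

We label these by words of length $m$ in the letters $+$ and $-$. The exponent of $M_w(s)\vp$ is obtained from the word by replacing
\begin{align*}
&\text{the successive letters $+$ by}\quad -x+\ve,\ -x+1+\ve,\ \dots,\\
&\text{the successive letters $-$ by}\quad -y-\ve,\ -y+1-\ve,\ \dots.
\end{align*}
The word $+^m$ gives $\vp$, and $-^m$ gives $M(s)\vp$. The \emph{exponent of a word} means this exponent at $\ve=0$.

For a word $v$ of length $j\le m$, let $E_v$ be the sum of the $M_w(s)\vp$ over the words $w$ that begin with $v$. If $j<m$, the composition law of intertwining operators gives
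\begin{equation}\label{eq_stage}
\res_{n-j}E_v=E^{n-j}\bigl(\res_{n-j}M_{v+\dots+}(s)\vp\bigr)_Q .
\end{equation}
In particular $E_+$ is given by the series $E^{n-1}(s+\frac12,\res_{n-1}\vp')$, where $\vp'$ runs over the $K$-translates of $\vp$. If $m=1$, then $E_+=\vp$.

The next lemma drives all our inductions.

\begin{lemma}\label{lem_key}
Let $\sigma>0$ and $j=\min(2\sigma,m)$.
\begin{enumerate}[$(1)$]
\item The exponent of a word beginning with $-^j$ has negative partial sums.
\item If $E_+$ is holomorphic at $\sigma$, then all polar coefficients of $E(s,\vp)$ at $\sigma$ are square integrable.
\item If $E_+=\vp+O(\ve)$, then $E(s,\vp)_Q=\vp+E_{-^j}+O(\ve)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m\le2\sigma$, the exponent is $(-y,\dots,x)$ with $x<0$. Otherwise $x\ge0$ and the exponent begins with $-y,\dots,-x-1$. The rest is a shuffle of two initial segments of $(-x,\dots,x)$, and such a segment has sum $\le0$.

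(2), (3) We have
\[ E(s,\vp)_Q=E_++\sum_{i=1}^{j-1}E_{-^i+}+E_{-^j}. \]
Let $1\le i<j$. The entries $-y,\dots,-y+i-1$ are at most $-x-2$, while every letter $+$ gives an entry $\ge-x$. Hence, among the words beginning with $+$, those beginning with $+-^i$ are distinguished by their exponents. Functions with different exponents are linearly independent. So $E_{+-^i}$ is holomorphic at $\sigma$ in case (2), and is $O(\ve)$ in case (3).

Now $E_{-^i+}$ is obtained from $E_{+-^i}$ by moving the first entry past the next $i$ entries. This is a product of $\GL_2$-intertwining operators with arguments $2\sigma-l+2\ve$, $0\le l<i$. At $\ve=0$ these arguments are $\ge2$, so the integrals converge absolutely. Therefore $E_{-^i+}$ is also holomorphic, respectively $O(\ve)$. This proves (3), and (2) follows from (1).
\end{proof}

It remains to describe $E_{-^j}$. Put $g(\ve)=M(s)\vp$. If $m\le2\sigma$, then $E_{-^j}=g(\ve)$. Suppose that $m>2\sigma$, so $j=2\sigma$. The functional equation interchanges the two letters, so \eqref{eq_stage} gives
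\begin{equation}\label{eq_minus}
\res_{n-j}E_{-^j}=E^{n-j}\bigl(-\ve,\res_{n-j}g(\ve)\bigr)_Q .
\end{equation}
A word with exponent $(-y,\dots,x)$ must begin with $-^j$. Since $-x$ occurs only once, the word is $-^m$ or $-^j+^{m-j}$. By \eqref{eq_minus} these two words contribute
\[ \Psi(\ve)=g(\ve)+\iota_\ve\, g(\ve), \]
where $\iota_\ve$ is the operator induced by $M^{n-j}(-\ve)$. If $m\le2\sigma$, only $-^m$ has this exponent, and we put $\iota_\ve=0$. For $\sigma=|s_0|$ and vectors of type $\la$, $\iota_0$ is the operator $\iota$ of the introduction.

\begin{lemma}\label{lem_log}
Suppose that $\Psi(\ve)=\ve^e\Psi_e+O(\ve^{e+1})$, and that $\Psi_e$ (which may be zero) has no logarithmic terms. Then $g(\ve)=\ve^eg_e+O(\ve^{e+1})$ and $\Psi_e=g_e+\iota_0g_e$.
\end{lemma}

\begin{proof}
We may assume $m>2\sigma$. Suppose that $g(\ve)$ has leading term $\ve^{d}g_d\neq0$ with $d<e$. The coefficient of $\ve^d$ in $\Psi$ gives $g_d+\iota_0g_d=0$. In the last coordinate $t_m$, the two terms of $\Psi$ have exponents $x-\ve$ and $x+\ve$. So the coefficient of $\ve^{d+1}\log t_m$ gives $g_d-\iota_0g_d=0$. Hence $g_d=0$, a contradiction.
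\end{proof}

\section{The image of the Siegel operator}\label{s_image}

\subsection{The case $s_0>0$}

At $\sigma=s_0$ we have $(x,y)=(a,b)$. The only word with exponent $\mu$ is $+^m$, since any other word contains the entry $-b<-a$. So if $E(s,f)$ is holomorphic at $s_0$ with value in $\cE^n$, then this value has boundary value $f$.

\begin{proposition}\label{prop_large}
Suppose that $s_0>1$, or that $s_0>0$ and $f$ lies in a summand with $\chi^2\ne1$. Then $E(s,f_0)$ and $E(s,f_1)$ are holomorphic at $s_0$, and $E(s_0,f)\in\cE^n$.
\end{proposition}

\begin{proof}
We use induction on $m$. Since $s_0(n-1)=s_0+1/2$, the induction hypothesis and Lemma \ref{lem_types}(3) show that $E_+$ is holomorphic at $s_0$ for $\vp=f_1$. For $m=1$ this is trivial. If $E(s,f_1)$ had a pole, its leading coefficient would be square integrable by Lemma \ref{lem_key}(2). For $s_0>1$ this contradicts \eqref{eq_positive}, because $(2-s_0)^2-s_0^2<0$. For $\chi^2\neq1$ it contradicts Lemma \ref{lem_nonreal}. So $E(s,f_1)$ is holomorphic at $s_0$. By Lemma \ref{lem_lower} with $j=0$, $E(s,f_0)$ is holomorphic at $s_0$ and $XE(s_0,f_0)=0$. Now apply \eqref{eq_holo}.
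\end{proof}

This proves Theorem \ref{thm_image}(1). Part (2) is contained in the next proposition.

\begin{proposition}\label{prop_critical}
Let $s_0=1$ or $1/2$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f\in\cA^n$.
\item $E(s,f)$ is holomorphic at $s_0$, and its value lies in $\cE^n$.
\item $f$ satisfies the conditions of Theorem $\ref{thm_image}(2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $s_0=1$ first and then $s_0=1/2$. We have seen that (ii) implies (i). If $m\ge2$, then under (i) or (iii) the restrictions of $f$ to degree $n-1$ lie in $\cA^{n-1}$. So in both cases the result in degree $n-1$ gives $E_+=f+O(\ve)$, which is trivial for $m=1$. By Lemma \ref{lem_key}(3),
\begin{equation}\label{eq_crit}
E(s,f)_Q=f+E_{-^j}+O(\ve),\qquad j=\min(2s_0,m).
\end{equation}

(i) $\Rightarrow$ (ii). Let $F\in\cE^n$ with $F_Q=f$. By \eqref{eq_crit}, the Laurent coefficients of order $\le0$ of $E(s,f)-F$ are square integrable, and their exponents begin with $-b$. The leading coefficient of a pole would lie in $\cE^n$ by \eqref{eq_positive} and \eqref{eq_holo}. This is impossible, since $\mu$ begins with $-a$. So there is no pole. The form $R=E(s_0,f)-F$ is square integrable and $D_0R=0$. Hence $XR=0$, and so $XE(s_0,f)=0$.

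(ii) $\Rightarrow$ (iii). The value has only the exponent $\mu$, so $\Psi(\ve)=O(\ve)$. Apply Lemma \ref{lem_log} with $e=0$. The condition on the restrictions follows from (i).

(iii) $\Rightarrow$ (ii). If $m\le2s_0$, then $E_{-^j}=g(\ve)=O(\ve)$. Otherwise, by \eqref{eq_minus}, $E_{-^j}$ is holomorphic at $s_0$. Its value is given by series $E^{n'}(0,g')$ with $M^{n'}(0)g'=-g'$, and these vanish by the functional equation. So $E(s,f)_Q=f+O(\ve)$ in both cases. Thus the polar coefficients of $E(s,f)$, and then $XE(s_0,f)$, have constant term zero along $Q$. Hence they vanish.
\end{proof}

\subsection{The case $s_0\le0$}

We first locate the poles.

\begin{proposition}\label{prop_poles}
Let $\vp\in\cB^n$.
\begin{enumerate}[$(1)$]
\item For any $s_0$, $E(s,\vp)$ is holomorphic at every $\sigma\in\frac12\Z$ with $\sigma>|s_0|$.
\item If $s_0<0$, then $E(s,\vp)$ and $C(s)\vp$ have at most simple poles at $-s_0$. The residue $R(\vp)$ of $E(s,\vp)$ lies in $\cE^n$, and its boundary value is $(1+\iota)\Res_{s=-s_0}C(s)\vp$.
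\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma>|s_0|$ or $\sigma=-s_0>0$. In both cases $\sigma+\frac12>|s_0(n-1)|$. By induction on $m$, $E_+$ is holomorphic at $\sigma$. So all polar coefficients of $E(s,\vp)$ are square integrable, and \eqref{eq_positive} with $j=0$ proves (1).

At $\sigma=-s_0$ the same formula shows that the leading coefficient $R$ of a pole satisfies $XR=0$. If the pole were not simple, the next coefficient $R'$ would be square integrable, with $D_0R'=-\frac12c_0\sigma R$. This contradicts $\langle D_0R',R\rangle=\langle XR',XR\rangle=0$. Finally, at this point $(-y,\dots,x)=\mu$. The remaining assertions follow from Lemma \ref{lem_log} with $e=-1$.
\end{proof}

By Lemma \ref{lem_nonreal}, $R(\vp)=0$ on the summands with $\chi^2\ne1$. If $s_0=0$, then $E(s,\vp_1)$ is holomorphic at $0$. Hence $E(0,\vp)\in\cE^n$ by Lemma \ref{lem_lower}. Its boundary value is $\vp+C(0)\vp$, because $+^m$ and $-^m$ are the only words with exponent $\mu$.

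We must show that these constructions give all forms. Note that for $s_0<0$ the partial sums of $\mu$ are negative, so the forms in $\cE^n$ are square integrable.

\begin{proposition}\label{prop_inner}
Let $F\in\cE^n$ and $f=F_Q$.
\begin{enumerate}[$(1)$]
\item If $s_0=0$, then $C(0)f=f$.
\item If $s_0<0$, then $\langle R(\vp),F\rangle=c\,\langle\vp,f\rangle$ for all $\vp\in\cB^n$, with a constant $c\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The restriction of $\vp$ to $K$ also defines a section induced from cuspidal data on $Q$. Let $E^Q(\bz,\vp)$, $\bz\in\C^m$, be its Eisenstein series. Put
\[ \bz(\ve)=(a+\ve,a-1+\ve,\dots,-b+\ve),\qquad \Delta(\bz)=\prod_{i<m}(z_i-z_{i+1}-1). \]
Then $\bz(0)=-\mu$. The multiple residue of the spherical Eisenstein series of $\GL_m$ is a non-zero constant. So the value of $\Delta(\bz)E^Q(\bz,\vp)$ at $\bz(\ve)$ is a fixed non-zero multiple of $E(-s_0+\ve,\vp)$.

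Let $\Lambda^T$ be Arthur's truncation operator, and put
\[ \theta(\bz)=(z_1-z_2)\cdots(z_{m-1}-z_m)z_m. \]
For very regular $\re\bz$, \cite[Lemma 4.1]{Ar} writes $\Lambda^TE^Q(\bz,\vp)$ as a sum over $Q(\Q)\backslash G(\Q)$ of the sections $\pm M(w,\bz)\vp$, each cut off to a cone with vertex $T$. We unfold this against $F$, which has moderate growth and the single exponent $\mu$. With suitable measures we obtain
\begin{equation}\label{eq_MS}
\int_{G(\Q)\backslash G(\A)}\Lambda^TE^Q(\bz,\vp)\,\overline F=\sum_w\langle M(w,\bz)\vp,f\rangle\frac{e^{\langle w\bz+\mu,T\rangle}}{\theta(w\bz+\mu)},
\end{equation}
where $w$ runs over all signed permutations. This identity continues meromorphically.

Multiply \eqref{eq_MS} by $\Delta(\bz)$. For small $\ve\ne0$, take the constant Laurent coefficient at $\bz(\ve)$ along a line of fixed generic direction. An element $w$ with $w\bz(0)\ne\bz(0)$ contributes $e^{\langle w\bz(\ve)+\mu,T\rangle}$ times a polynomial in $T$ whose coefficients are meromorphic in $\ve$.

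To treat the other elements, index the coordinates by $e=a,a-1,\dots,-b$ and write $z_e=e+u_e$. An element $w$ fixing $\bz(0)$ corresponds to a set of indices $\Omega=-\Omega$, in such a way that
\[ (w\bz+\mu)_e=u_e\quad(e\notin\Omega),\qquad (w\bz+\mu)_e=-u_{-e}\quad(e\in\Omega). \]
Factor $M(w,\bz)$ into operators of rank one. Near $\bz(\ve)$ its only singularities are simple poles along those hyperplanes $u_e=u_{e-1}$ whose roots are made negative by $w$. This happens exactly when $e\in\Omega$ and $e-1\notin\Omega$. The factor $u_e-u_{e-1}$ occurs in $\theta(w\bz+\mu)$ exactly when $e$ and $e-1$ are both inside or both outside $\Omega$, and then it occurs once. The other factors of $\theta(w\bz+\mu)$ do not vanish at $\bz(\ve)$.

Since $\Delta=\prod(u_e-u_{e-1})$, the term of $w$ becomes holomorphic at $\bz(\ve)$. It vanishes there if some index $e\notin\Omega$ has $e-1\in\Omega$. What remains is $\Omega=\emptyset$ and, when $a=b$, the set of all indices. In the latter case the adjoint of $M(w,\bz(\ve))$ acts on $f$ as $C(\bar\ve)$. So the elements fixing $\bz(0)$ contribute
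\[ \frac1\ve\Bigl(\langle\vp,f\rangle\, e^{\ve\sum T_i}-\delta\,\langle\vp,C(\bar\ve)f\rangle\, e^{-\ve\sum T_i}\Bigr), \]
where $\delta=1$ if $s_0=0$, and $\delta=0$ otherwise.

Now take the residue at $\ve=0$. The right side becomes $\langle\vp,f\rangle-\delta\langle\vp,C(0)f\rangle$ plus an exponential polynomial in $T$ with non-zero real exponents. If $s_0=0$, the left side is zero for all sufficiently regular $T$, which gives (1). If $s_0<0$, it is a non-zero multiple of $\langle\Lambda^TR(\vp),F\rangle$. This tends to $\langle R(\vp),F\rangle$ as $T\to\infty$ along a generic ray in the positive chamber, which gives (2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_image}]
If $s_0=0$, Proposition \ref{prop_inner}(1) gives $F=\frac12E(0,f)$, and (3) follows. If $s_0<0$, no non-zero form in $\cE^{n,r}(\G)$ is orthogonal to all $R(\vp)$ with $\vp\in\cB^{n,r}(\G)$. So these residues exhaust $\cE^{n,r}(\G)$, and (4) follows from Proposition \ref{prop_poles}. Moreover
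\[ R(\vp)=\lim_{s\to s_0}E\bigl(s,(s_0-s)C(-s)\vp\bigr). \]
Together with Propositions \ref{prop_large} and \ref{prop_critical}, this proves the last assertion.
\end{proof}

\section{Theta series}\label{s_theta}

From now on the weight is scalar and $\chi^2=1$. We use the following theorem of Howe \cite{How} (see also \cite{Fr}): \emph{a holomorphic modular form of degree $d>2k$ and weight $k$ for a congruence subgroup is a linear combination of theta series in $2k$ variables.} The operator $\Phi$ sends theta series to theta series. So it suffices to extend our forms to arbitrarily large degree.

Fix $\pi$, $\chi$ and $\Sigma$. Let $\cB^d_\Sigma\simeq\bigotimes_{p\in\Sigma}I^d_p$ be the part of $\cB^d$ that is induced from $\chi\otimes\pi$ and is spherical outside $\Sigma$. Write $\cE^d_\Sigma=\cE^d_\Sigma(\pi,\chi)$. The operators $C^d(s)$ preserve $\cB^d_\Sigma$. By Proposition \ref{prop_inner},
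\begin{equation}\label{eq_span}
\cE^d_\Sigma=E^d(0,\cB^d_\Sigma)\ \text{ if $s_0(d)=0$},\qquad \cE^d_\Sigma=R^d(\cB^d_\Sigma)\ \text{ if $s_0(d)<0$}.
\end{equation}

\subsection{The second constant term}

Put
\[ u^d(s)=\res_{d-1}\circ M_{-+\dots+}(s)\colon I^d(s)\to I^{d-1}(s-\tfrac12). \]
For $d\ge r+2$, \eqref{eq_stage} gives
\begin{equation}\label{eq_P1}
\res_{d-1}E^d(s,\vp)_{P_1}=E^{d-1}(s+\tfrac12,\res_{d-1}\vp)+E^{d-1}(s-\tfrac12,u^d(s)\vp).
\end{equation}
Let $z=s+(d-r-1)/2$. The operator $M_{-+\dots+}(s)$ is composed of $M^{r+1}(z)$ and of $\GL_2$-operators with arguments
\begin{equation}\label{eq_args}
2s,\ 2s+1,\ \dots,\ 2z-1 .
\end{equation}
Hence on $\cB^d_\Sigma$ we have $u^d(s)=\gamma_d(s)\bigotimes_{p\in\Sigma}u^d_p(s)$ where, up to a non-zero constant,
\begin{gather}
\gamma_d(s)=c(z)\,\frac{L^\Sigma(z,\pi\otimes\chi)}{L^\Sigma(z+1,\pi\otimes\chi)}\cdot\frac{\Gamma_\R(2s)\zeta^\Sigma(2s)}{\Gamma_\R(2z)\zeta^\Sigma(2z)},\label{eq_gamma}\\
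c(z)=\frac{\Gamma_\R(z)\,\Gamma_\R(z+1)\,\Gamma_\R(z+b+1)}{\Gamma_\R(z+k)\,\Gamma_\R(z+k+1)\,\Gamma_\R(z-b)}.\notag
\end{gather}
At the finite places this is the Gindikin--Karpelevich formula. At infinity, $\pi_\infty$ is a constituent of the principal series with exponents $e=k-r,\dots,k-1$. On the vector of weight $k$, a $\GL_2$-operator with argument $v$ acts by $\Gamma_\R(v)/\Gamma_\R(v+1)$, and the $\SL_2$-operator acts by a constant times
\[ \frac{\Gamma_\R(z)\Gamma_\R(z+1)}{\Gamma_\R(z+1+k)\Gamma_\R(z+1-k)}. \]
Multiplying the latter by the factors with $v=z\pm e$ gives $c(z)$.

We also use the geometric lemma \cite[2.12]{BZ}. The operator $\res_{d-j}\circ M_{-^j+\dots+}(s)$ at $p$ is the integral attached to the open double coset in $P\backslash G_d/P_j$. Thus:

\smallskip
\noindent$(*)$ \emph{On the sections supported in this double coset, the operator is entire in $s$, and for each $s$ it maps them onto $I_p^{d-j}(s-j/2)$. These sections are killed by $\res_{d-j}$.}
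\smallskip

Put $\nu(z)=\ord_{s=z}L^\Sigma(s,\pi\otimes\chi)$.

\begin{lemma}\label{lem_order}
Let $z$ be an integer. Assume that $z>|b|$, or that $b\ge2$ and $z\in\{b-1,b\}$. Then $\nu(z)\ge\nu(z+1)$. If equality holds, then $M^{r+1}_p(s)$ is holomorphic at $z$ for every $p\in\Sigma$.
\end{lemma}

\begin{proof}
In degree $r+1$ we have $s_0(r+1)=b$, and on $\cB_\Sigma^{r+1}$, up to a constant,
\[ c(s)^{-1}C^{r+1}(s)=\frac{L^\Sigma(s,\pi\otimes\chi)}{L^\Sigma(s+1,\pi\otimes\chi)}\bigotimes_{p\in\Sigma}M_p^{r+1}(s). \]
By $(*)$, no local operator vanishes at $z$. So it suffices to show that the left side is holomorphic at $z$.

If $z>|b|$, then $c(z)\neq0$, and we apply Proposition \ref{prop_poles}(1). If $z=b\ge2$, then $c$ has a simple zero, and $C^{r+1}(b)=0$ by Proposition \ref{prop_large}. Let $z=b-1\ge1$, so that $c(z)\ne0$. Polar coefficients at $z$ are square integrable in degree $r+1$, and $(2-b)^2<z^2$. Hence $E^{r+1}(s,f_1)$ is holomorphic at $z$ by \eqref{eq_positive}. By Lemma \ref{lem_lower} so is $E^{r+1}(s,f_0)$, and therefore so is its constant term.
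\end{proof}

Under the hypotheses of Theorem \ref{thm_theta} the lemma applies to every integer $z\ge a+1$. Indeed, $a+1>|b|$ if $s_0\le0$. If $s_0>0$, then $a+1\in\{b-1,b\}$, and the two excluded cases are those with $b=1$. Since $\nu(z)=0$ for large $z$ and $\nu(a+1)\le0$, we obtain
\begin{equation}\label{eq_nu}
\nu(z)=0\quad\text{for all integers $z\ge a+1$}.
\end{equation}

\subsection{The case $s_0\le0$}

\begin{proposition}\label{prop_step}
Let $d>r$, $s_0(d)\le0$ and $z=d-k+1$. If $\nu(z)=\nu(z+1)$, then $\Phi\,\cE_\Sigma^{d+1}\supset\cE^d_\Sigma$.
\end{proposition}

\begin{proof}
Take the residue of \eqref{eq_P1}, in degree $d+1$, at $\sigma=-s_0(d)+\frac12$. The left side gives $\Phi R^{d+1}(\vp)$. The first term on the right is holomorphic by Proposition \ref{prop_poles}(1). Choose the components of $\vp$ at $\Sigma$ as in $(*)$. Note that $z>|b|$, so $c(z)$ is finite and non-zero.

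If $s_0(d)<0$, then $\gamma_{d+1}$ is finite and non-zero at $\sigma$, and we obtain $R^d(\vp')$ with arbitrary $\vp'\in\cB_\Sigma^d$. If $s_0(d)=0$, then $\gamma_{d+1}$ has a simple pole at $\sigma=1/2$, and we obtain $E^d(0,\vp')$ with arbitrary $\vp'$. Now use \eqref{eq_span}.
\end{proof}

By \eqref{eq_nu} we can apply this for all $d\ge n$. This proves Theorem \ref{thm_theta} when $s_0\le0$.

\subsection{The case $s_0=1/2$ or $1$}

Put $j=2s_0$, $N=n+j$ and $n'=n-j>r$, and write $\res=\res_n$. We have $s_0(N)=0$. By \eqref{eq_nu} and the previous case, the forms $E^N(0,\vp)$ with $\vp\in\cB_\Sigma^N$ are combinations of theta series. The boundary values of their images under $\Phi^j$ form the space
\[ \mathcal Y=\{\res(\vp+C^N(0)\vp)\mid\vp\in\cB^N_\Sigma\}. \]
It remains to prove that $\cA^n\cap\cB^n_\Sigma\subset\mathcal Y$.

For $d=n,N$, let $v^d(s)=M_{-^j+\dots+}(s)$ in degree $d$. Both locally and globally,
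\begin{equation}\label{eq_factor}
\res_{d-j}\circ M^d(s)=M^{d-j}(s-s_0)\circ\res_{d-j}\circ\, v^d(s).
\end{equation}

The scalar factor of $v^n(s)$ is $\gamma_n(s)$ if $j=1$, and $\gamma_n(s)\gamma_{n-1}(s-\frac12)$ if $j=2$. By \eqref{eq_gamma} and \eqref{eq_nu} it is finite and non-zero at $s_0$, since the simple zero of $c$ at $b$ cancels the pole of $\zeta^\Sigma$ at $1$. The local operators $v^n_p(s)$ are holomorphic at $s_0$, by Lemma \ref{lem_order} and because the arguments \eqref{eq_args} are positive. Since $M^{n'}(0)$ is invertible, $C^n(s)$ is holomorphic at $s_0$ on $\cB^n_\Sigma$, and there
\begin{equation}\label{eq_kernel}
\ker C^n(s_0)=\sum_{p\in\Sigma}\ \ker v_p^n(s_0)\otimes\bigotimes_{q\in\Sigma,\ q\ne p}I^n_q .
\end{equation}

\begin{lemma}\label{lem_sign}
For $\vp\in\cB^N_\Sigma$ we have $C^n(s_0)\res C^N(0)\vp=-\iota\, C^n(s_0)\res\vp$.
\end{lemma}

\begin{proof}
In degree $N$ consider the words $w_1=-^j+^m$ and $w_2=+^j-^j+^{m-j}$. By \eqref{eq_factor},
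\begin{align*}
\res M_{w_1}(\ve)\vp&=M^n(s_0-\ve)\res M^N(\ve)\vp,\\
\res M_{w_2}(\ve)\vp&=v^n(s_0+\ve)\res\vp=\iota_\ve M^n(s_0+\ve)\res\vp .
\end{align*}
These are holomorphic at $\ve=0$, also for the $K$-translates of $\vp$. The section $M_{w_1}(\ve)\vp$ is obtained from $M_{w_2}(\ve)\vp$ by the operator on $\GL_{2j}$ that interchanges two characters of $\GL_j$ with quotient $|\det|^{2\ve}$. At $\ve=0$ this operator is holomorphic and acts on an irreducible representation, so it is a scalar. After twisting by $\chi$ we can evaluate it on the spherical vector, where it is
\[ \frac{\xi(2\ve)}{\xi(2\ve+1)}\quad(j=1),\qquad \frac{\xi(2\ve)\,\xi(2\ve-1)}{\xi(2\ve+1)\,\xi(2\ve+2)}\quad(j=2). \]
Both expressions tend to $-1$.
\end{proof}

\begin{lemma}\label{lem_kernel}
The kernel of $C^n(s_0)$ on $\cB^n_\Sigma$ is contained in $\mathcal Y$.
\end{lemma}

\begin{proof}
Let $p\in\Sigma$. The composition $M^d_p(-s)M^d_p(s)$ is a non-zero scalar function $\beta_d(s)$, which is the product of the corresponding scalars of the rank one factors \cite[IV.3, IV.4]{Wa}. On the imaginary axis $M_p^d(-s)$ is, up to sign, the adjoint of $M^d_p(s)$. So there $M^d_p(s)$ is a scalar times a unitary operator. It follows that
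\[ M^d_p(s)=s^{o_d}A^d_p(s),\qquad 2o_d=\ord_{0}\beta_d, \]
with $A^d_p(s)$ holomorphic and invertible at $0$.

Put $e=\ord_{\pm s_0}\beta_n$. By \eqref{eq_factor}, the scalars of the rank one factors of $v^N_p$ at $0$ have total order $2o_N-e$. Those of $v^n_p$ at $s_0$ have total order $e-2o_{n'}$. The factors involving $\pi_p$ have the same arguments in both cases. By \eqref{eq_args}, $v^N_p$ has additional $\GL_2$-factors, with argument $0$ if $j=1$ and with arguments $0,1,-1,0$ if $j=2$. The scalar of a $\GL_2$-factor is
\[ \frac{\zeta_p(v)\zeta_p(-v)}{\zeta_p(1+v)\zeta_p(1-v)}, \]
which has order $-2$ at $0$ and order $1$ at $\pm1$. So the additional factors have total order $-2$ in both cases, and
\[ e=o_N+o_{n'}+1 . \]

Let $f_p\in\ker v^n_p(s_0)$. Then $M_p^n(s_0-\ve)f_p=O(\ve^{o_{n'}+1})$. Hence
\[ g(\ve)=\ve^{o_N}\beta_n(s_0-\ve)^{-1}M^n_p(s_0-\ve)f_p \]
is holomorphic at $0$. It takes values in a finite-dimensional space, so by $(*)$ there is a holomorphic family $\vp_p(\ve)$ with $\res\vp_p(\ve)=0$ and $\res v^N_p(\ve)\vp_p(\ve)=g(\ve)$. By \eqref{eq_factor}, the vector $\vp_p=\vp_p(0)$ satisfies
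\[ \res\vp_p=0,\qquad\res A^N_p(0)\vp_p=f_p . \]

For the other $q\in\Sigma$ and any $f_q\in I^n_q$, choose $\vp_q$ with $\res A_q^N(0)\vp_q=f_q$. This is possible because $\res$ is surjective. The operator $C^N(0)$ is a non-zero multiple of $\bigotimes_qA_q^N(0)$. So for $\vp=\bigotimes_q\vp_q$, the vector $\res(\vp+C^N(0)\vp)$ is a non-zero multiple of $\bigotimes_qf_q$. We conclude by \eqref{eq_kernel}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_theta}]
Let $f\in\cA^n\cap\cB^n_\Sigma$, and write $f=\res\vp$ with $\vp\in\cB^N_\Sigma$. By Lemma \ref{lem_sign} and Theorem \ref{thm_image}(2),
\[ C^n(s_0)\bigl(f-\res C^N(0)\vp\bigr)=(1+\iota)C^n(s_0)f=0 . \]
So $f-\res C^N(0)\vp\in\mathcal Y$ by Lemma \ref{lem_kernel}. Also $f+\res C^N(0)\vp\in\mathcal Y$ by definition. Hence $f\in\mathcal Y$.
\end{proof}

\section{Examples}\label{s_examples}

\subsection{Siegel Eisenstein series of level $p$}

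We prove Corollary \ref{cor_level_p}. Here $r=0$, $\Sigma=\{p\}$, and $\chi$ is the primitive character attached to $\psi$. The boundary data form a space of dimension $n+1$, on which $U(p)$ has the eigenvalues $p^{ki-i(i+1)/2}$, $0\le i\le n$ \cite[\S2]{Gu}. If $k>(n+3)/2$, we apply Theorem \ref{thm_image}(1).

Let $k\le(n+3)/2$. Then $k\le n$ and $L^\Sigma(n-k+1,\chi)\ne0$, so by Theorem \ref{thm_theta} all boundary values come from theta series. The boundary values of the theta series of a space $V$ form the representation $\bigotimes_qR(V_q)$, where $R(V_q)$ consists of the functions $g\mapsto(\omega(g)\phi)(0)$ and $\omega$ is the Weil representation. Only spaces with discriminant character $\chi$ contribute.

Since $k\le n$, the structure of the degenerate principal series \cite{KR1} shows that $R(V_q)$ contains the spherical vector only if $V_q$ contains an even unimodular lattice. This condition determines $V_q$ for $q\ne p$. By the product formula, exactly one positive definite $V$ has these completions. The Witt index $w$ of $V_p$ is $k-1$ if $\psi$ is quadratic. If $\psi$ is trivial, it is $k$ for $k\equiv0\bmod4$ and $k-2$ for $k\equiv2\bmod 4$. We show that the required dimension is $w+1$.

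Since $U(p)$ is invertible, our boundary values inject into the Jacquet module of $R(V_p)$ along the Siegel parabolic subgroup. This module is a quotient of the $O(V_p)$-coinvariants of the Schwartz space of $\{x\in V_p^n\mid(x,x)=0\}$. Stratify this set by the rank $i=0,\dots,w$ of $x$. By Witt's theorem, the coinvariants of each stratum are induced from a representation of dimension at most one of a parabolic subgroup of $\GL_n(\Q_p)$. They contain the character $\psi(\det)$ of $\GL_n(\Z_p)$ at most once. So the dimension is at most $w+1$.

Conversely, let $H$ be the hyperbolic plane and $L_{\rm an}$ the maximal lattice of the anisotropic kernel of $V_p$. For $0\le i\le w$, take a lattice $L_i\subset V$ that is even unimodular outside $p$ and is $H^{w-i}\perp H(p)^i\perp L_{\rm an}$ at $p$. Its theta series lies in $M_k(\G_0^n(p),\psi)$. Its value at the $l$-th cusp is $\alpha_i^{\,l}$, where $|\alpha_i|=(\det L_i)^{-1/2}$. The $\alpha_i$ are distinct and $w\le n$. By Vandermonde's determinant, these $w+1$ boundary values are independent. \qed

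\subsection{Ikeda lifts}\label{ss_ikeda}

Let $\kappa$ be odd and let $g\in S_{2\kappa}(\SL_2(\Z))$ be a Hecke eigenform. Ikeda \cite{Ik} constructed a cusp form $F$ of level one, degree $r=2\kappa$ and weight $k=2\kappa$, whose representation $\pi$ satisfies
\[ L(s,\pi)=\zeta(s)\prod_{i=0}^{2\kappa-1}L(s+i,g). \]

\begin{proposition}
The form $F$ is the image under $\Phi^{\kappa-1}$ of a form of level one and degree $3\kappa-1$. It is not the image under $\Phi^{\kappa}$ of a form of any level. In particular, neither $F$ nor any extension of $F$ is a linear combination of theta series.
\end{proposition}

\begin{proof}
The sign of $g$ is $-1$, so $\nu_0=\ord_{s=\kappa}L(s,g)\ge1$. At the other positive integers $L(s,g)$ does not vanish. Thus for $\chi=1$ and any $\Sigma$,
\[ \nu(1)=\nu_0-1,\qquad\nu(2)=\dots=\nu(\kappa)=\nu_0,\qquad\nu(\kappa+1)=0 . \]
Take $\Sigma=\emptyset$. We have $b=-1$, and by \eqref{eq_gamma} $C^{r+1}(s)$ has a pole at $1$. So $F$ extends to degree $r+1$ by Theorem \ref{thm_image}(4). Proposition \ref{prop_step} with $z=2,\dots,\kappa-1$ extends it to degree $3\kappa-1$.

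For the second assertion it suffices to show that $\cE^{3\kappa}_\Sigma(\pi,\chi)=0$ for all $\Sigma$ and all real $\chi$. By Deligne's bound, $\pi_p$ is a constituent of a principal series whose exponents have real parts in $\frac12+\Z$. Hence every $M_p^{r+1}(s)$ is holomorphic at the positive integers.

If $\chi\ne1$, the quotient
\[ \frac{L^\Sigma(s,\pi\otimes\chi)}{L^\Sigma(s+1,\pi\otimes\chi)}=\frac{L^\Sigma(s,\chi)\,L^\Sigma(s,g\otimes\chi)}{L^\Sigma(s+1,\chi)\,L^\Sigma(s+2\kappa,g\otimes\chi)} \]
is holomorphic at $1$. So $\cE_\Sigma^{r+1}=0$, and hence $\cE^d_\Sigma=0$ for all $d>r$.

If $\chi=1$ and $d=3\kappa$, then at $s=-s_0(d)$ we have $z=\kappa$. There $\gamma_d$ vanishes, while the $u_p^d$ are holomorphic. By \eqref{eq_P1} and Proposition \ref{prop_poles}, $\Phi R^d(\vp)=0$ for all $\vp\in\cB_\Sigma^d$. Applying this to the translates of $\vp$, we see that $R^d(\vp)$ has boundary value zero. So $\cE^d_\Sigma=0$ by \eqref{eq_span}.

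The last assertion holds because theta series extend to every degree.
\end{proof}

The first case is $\kappa=9$. It gives non-cuspidal square integrable forms of weight $18$ in the degrees $19,\dots,26$ that are not combinations of theta series.

\end{document}
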